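\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VS}{\mathsf{V}}
\newcommand{\D}{\mathsf{d}}

\title{On a short proof that a late change-point cannot be detected\\ in the preferential attachment random graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine preferential attachment graph is observed at time $n$ without its labels, and one asks whether its parameter switched from $\delta_0$ to $\delta_1$ for the last $\Delta_n$ arrivals. Kaddouri, Naulet and Gassiat proved that this cannot be detected when $\delta_0>0$ and $\Delta_n=o(n^{1/3})$, with a logarithmic loss when $\delta_0=0$. We give an elementary proof of about one page, which covers all parameter values and bounds the total variation distance explicitly. It rests on two facts: consecutive growth steps nearly commute once labels are erased, and a single modified step at a random time is nearly invisible. As a separate complement, we deduce the optimal range $\Delta_n=o(n^{1/2})$ of Du, Gong and Xu from Fishburn's inequality for linear extensions.
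\end{abstract}

\section{Introduction}

Preferential attachment \cite{BA99} is a standard explanation for the heavy-tailed degrees seen in growing networks. In its affine form, vertices arrive one by one, and each sends $m$ edges to older vertices, a vertex of degree $k$ being chosen with weight $k+\delta$. The parameter $\delta$ need not stay the same during the life of a network, and one would like to know how soon a change becomes visible. Suppose that $\delta$ jumps from $\delta_0$ to $\delta_1$ after time $\tau_n=n-\Delta_n$, and that the statistician sees the graph at time $n$ but not the order of arrivals. Bet, Bogerd, Castro and van der Hofstad \cite{BBCH} detect the jump when $\Delta_n\gg n^{1/2}$ by counting vertices of minimal degree, and they conjectured that the exponent $1/2$ is optimal. Kaddouri, Naulet and Gassiat \cite{KNG} proved impossibility with exponent $1/3$ for $\delta_0\geq0$. Our purpose is to give a much simpler proof of their main theorem, in the following stronger form.

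\begin{theorem}[Informal]
Whatever $\delta_0$ and $\delta_1$, if $\Delta_n=o(n^{1/3})$ then no test based on the unlabeled graph is asymptotically better than a coin toss.
\end{theorem}

Theorem~\ref{thm:main} is the precise version. The model is described in Section~\ref{sec:setting}. Section~\ref{sec:results} derives the theorem from two propositions, and Section~\ref{sec:discussion} comments on the method. The two propositions are proved in Appendix~\ref{app:main}, without appeal to any earlier result on random graphs. Appendix~\ref{app:sharp}, which plays no role in that proof, treats the range $\Delta_n=o(n^{1/2})$.

\subsection{Related work}

The proof in \cite{KNG} randomly relabels a graph-dependent set of late vertices. It computes the likelihood ratio of the relabeled graph, bounds its second moment on a good event, and shows that this event is likely by estimating second moments of the degrees. Du, Gong and Xu \cite{DGX} later proved the full conjecture, in total variation and for all parameters. They reduce to a change affecting the last vertex only and express a conditional likelihood ratio through the connected components of the late vertices. They then bound its variance using an encoding by independent variables, the Efron--Stein inequality and a comparison with a branching process. The asymptotic conclusions below are therefore known, and our contribution lies in the proofs.

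We borrow from both papers. The reduction~\eqref{eq:reduction} to a single step is due to \cite{DGX}. Hiding the change inside a longer time window is the guiding idea of \cite{KNG}, where the martingale differences in the proof of Proposition~\ref{prop:hide} also appear, up to normalization. Bounding the distance to a mixture by a second moment is classical. The step that we have not seen elsewhere is the approximate commutation of Proposition~\ref{prop:swap}. Thanks to it, the proof of Theorem~\ref{thm:main} never requires the likelihood of an unlabeled or partly labeled graph.

\section{Setting, definitions and notations}
\label{sec:setting}

\subsection{Labeled and unlabeled graphs}

Graphs are finite directed multigraphs. We write $\VS(g)$ for the vertex set of $g$ and $\D_g(v)$ for the total degree of $v$. The \emph{unlabeled graph} $s(g)$ is the isomorphism class of $g$. As in \cite{KNG}, it retains the directions and multiplicities of the edges.

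Fix an integer $m\geq1$. A graph with $t\geq2$ vertices is \emph{admissible} if it has $m(t-1)$ edges and all its degrees are at least $m$. For $x\in\VS(g)^m$, let $g+x$ be the graph obtained from $g$ by adding a new vertex with edges towards $x_1,\dots,x_m$. This operation preserves admissibility.

\subsection{Formal statement of the problem}

Fix $\delta_0,\delta_1>-m$. For an admissible graph $g$ with $t$ vertices and $j\in\{0,1\}$, define a probability on $\VS(g)^m$ by
\begin{equation}
\label{eq:rule}
p_j(x\mid g)=\prod_{i=1}^m\frac{\D_g(x_i)+\#\{l<i:x_l=x_i\}+\delta_j}{S_{t,i}(\delta_j)},
\qquad S_{t,i}(\delta)=(2m+\delta)t-2m+i-1 .
\end{equation}
In words, the $m$ targets are drawn in turn, each vertex being weighted by its current degree plus $\delta_j$, and $S_{t,i}(\delta_j)$ is the total weight at the $i$th draw.

The graph $G_1$ consists of $m$ edges from vertex $1$ to vertex $0$. For $t\geq2$ we set $G_t=G_{t-1}+X_t$ and call the new vertex $t$. We say that this vertex \emph{uses} $\delta_j$ if, given the past, $X_t$ has law $p_j(\cdot\mid G_{t-1})$. Given $1\leq\tau_n\leq n$ and $\Delta_n=n-\tau_n$, the hypotheses are
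\begin{align*}
(H_0)&:\ \text{all vertices use }\delta_0,\\
(H_1)&:\ \text{vertices }t\leq\tau_n\text{ use }\delta_0\text{ and vertices }t>\tau_n\text{ use }\delta_1 .
\end{align*}
The corresponding probabilities are $\PP_0^n$ and $\PP_1^n$, and $Q_j^n$ is the law of the observation $s(G_n)$ under $\PP_j^n$. Expectation under $\PP_0^n$ is written $\EE_0^n$.

\subsection{Further notations}

Let $K_j$ be the Markov kernel that sends $s(g)$ to the law of $s(g+X)$, where $X\sim p_j(\cdot\mid g)$. It is well defined because~\eqref{eq:rule} is invariant under isomorphisms. Kernels act on the right of measures. If $\mu_t$ denotes the law of $s(G_t)$ under $H_0$, then
\[
\mu_t=\mu_{t-1}K_0,\qquad Q_0^n=\mu_n,\qquad Q_1^n=\mu_{\tau_n}K_1^{\Delta_n}.
\]
The total variation norm is $\|\alpha\|=\frac12\sum_u|\alpha(u)|$. Applying a Markov kernel does not increase it. Finally, we set
\[
\kappa=\Big(\frac{m+\max(\delta_0,\delta_1)}{m+\min(\delta_0,\delta_1)}\Big)^m .
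\]

\section{Main results}
\label{sec:results}

\subsection{Impossibility of detection from the unlabeled graph}

\begin{theorem}
\label{thm:main}
For all $m\geq1$, $\delta_0,\delta_1>-m$ and $1\leq\tau_n\leq n$,
\[
\|Q_1^n-Q_0^n\|\leq(2m+\sqrt\kappa)\,\frac{\Delta_n}{\tau_n^{1/3}} .
\]
In particular, if $\Delta_n=o(n^{1/3})$, then $\PP_1^n(A_n)-\PP_0^n(A_n)\to0$ for any events $A_n\in\sigma(s(G_n))$.
\end{theorem}

This contains \cite[Theorem~3.1]{KNG}, which is the implication $\PP_0^n(A_n)\to0\Rightarrow\PP_1^n(A_n)\to0$ when $\delta_0>0$ and $\Delta_n=o(n^{1/3})$, or when $\delta_0=0$ and $\Delta_n=o(n^{1/3}/\log n)$.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Problem reduction}

For $t\geq2$, let $\varepsilon_t=\|\mu_{t-1}K_1-\mu_t\|$. This measures the effect on $s(G_t)$ of changing the parameter of the last vertex alone. Following \cite{DGX}, we telescope:
\begin{equation}
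\label{eq:reduction}
\|Q_1^n-Q_0^n\|=\Big\|\sum_{t=\tau_n+1}^n(\mu_{t-1}K_1-\mu_t)K_1^{n-t}\Big\|\leq\sum_{t=\tau_n+1}^n\varepsilon_t .
\end{equation}
It is thus enough to show that $\varepsilon_n\leq(2m+\sqrt\kappa)n^{-1/3}$ for every $n\geq2$.

\subsubsection{Moving the modified step to a random time}

For $2\leq t\leq n$, let
\[
\nu_{n,t}=\mu_{t-1}K_1K_0^{n-t}
\]
be the law of $s(G_n)$ when vertex $t$ uses $\delta_1$ and all the others use $\delta_0$. Then $\varepsilon_n=\|\nu_{n,n}-\mu_n\|$. Our first proposition says that the modified step can be moved at little cost.

\begin{proposition}
\label{prop:swap}
For every $t\geq2$,
\[
\|\mu_{t-1}K_0K_1-\mu_{t-1}K_1K_0\|\leq\frac{m}{t-1}.
\]
\end{proposition}

The second says that it is hard to notice once its time is random.

\begin{proposition}
\label{prop:hide}
For all integers $1\leq N<n$,
\[
\Big\|\frac1N\sum_{t=n-N+1}^n\nu_{n,t}-\mu_n\Big\|\leq\frac12\sqrt{\frac\kappa N}.
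\]
\end{proposition}

The proofs are in Appendices~\ref{app:swap} and~\ref{app:hide}. Applying $K_0^{n-t-1}$ to both measures in Proposition~\ref{prop:swap} gives $\|\nu_{n,t+1}-\nu_{n,t}\|\leq m/(t-1)$ for $2\leq t<n$. Hence $\nu_{n,n}$ is within $m(N-1)/(n-N)$ of each $\nu_{n,t}$ with $n-N<t\leq n$, and so of their average. By Proposition~\ref{prop:hide},
\begin{equation}
\label{eq:tradeoff}
\varepsilon_n\leq\frac{m(N-1)}{n-N}+\frac12\sqrt{\frac\kappa N}.
\end{equation}
Take $N=\lceil n^{2/3}/2\rceil$. Then $n-N\geq\lfloor n/2\rfloor\geq n/3$, and the right-hand side is at most $(3m/2+\sqrt{\kappa/2})\,n^{-1/3}$. Theorem~\ref{thm:main} follows. \qed

\subsection{A complement: the optimal range}

The reduction~\eqref{eq:reduction} can also be combined with a sharper bound on $\varepsilon_n$, at the price of quoting one classical inequality on partial orders. This recovers the main result of \cite{DGX}.

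\begin{theorem}
\label{thm:sharp}
There is a constant $C$, depending only on $m$, $\delta_0$ and $\delta_1$, such that $\|Q_1^n-Q_0^n\|\leq C\Delta_n/\tau_n^{1/2}$ for all $1\leq\tau_n\leq n$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}.

\section{Discussions and perspectives}
\label{sec:discussion}

The absence of labels enters the proof of Theorem~\ref{thm:main} at a single point: two new vertices that both attach to old vertices give the same unlabeled graph in either order. Everything else holds for labeled graphs too, although in that case detection is possible as soon as $\tau_n$ and $\Delta_n$ diverge \cite{KNG}.

The proof also shows why the sign of $\delta_0$ is irrelevant. In \cite{KNG}, a relabeled vertex may not share a target with another late vertex. The probability of such a collision is governed by the sum of the squared degrees, whose mean is of order $n$ only when $\delta_0>0$. Here we need only a \emph{lower} bound on the probability of each pair of choices. A shared target increases that probability, so collisions need not be counted.

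The exponent $1/3$ comes from balancing the two terms of~\eqref{eq:tradeoff}. The first term gives up whenever the modified vertex attaches to a vertex that it should be moved past. In Appendix~\ref{app:sharp} this event is no longer discarded, and what matters instead is the number of late vertices that can be reached from the last one. Neither argument identifies the best power of a test when $\Delta_n$ is of order $n^{1/2}$.

\appendix

\section{Proofs of the two propositions}
\label{app:main}

\subsection{Two bounds on the attachment rule}

\begin{lemma}
\label{lem:rule}
Let $g$ be admissible with $t$ vertices, let $x,y\in\VS(g)^m$ and let $j\in\{0,1\}$. Then
\[
\textup{(i)}\quad p_j(y\mid g+x)\geq\Big(1-\frac m{t-1}\Big)p_j(y\mid g),
\qquad\qquad
\textup{(ii)}\quad p_1(x\mid g)\leq\kappa\,p_0(x\mid g).
\]
\end{lemma}

\begin{proof}
(i) Passing from $g$ to $g+x$ does not decrease any numerator in~\eqref{eq:rule}. As for the denominators, $2m+\delta_j>m$ gives $S_{t+1,i}(\delta_j)\geq(2m+\delta_j)(t-1)$, so
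\[
\frac{S_{t,i}(\delta_j)}{S_{t+1,i}(\delta_j)}=1-\frac{2m+\delta_j}{S_{t+1,i}(\delta_j)}\geq1-\frac1{t-1}.
\]
Multiply over $i$ and use Bernoulli's inequality.

(ii) For $d\geq m$, the ratio $(d+\delta_1)/(d+\delta_0)$ lies between $1$ and $r=(m+\delta_1)/(m+\delta_0)$. The same is then true of the ratio $S_{t,i}(\delta_1)/S_{t,i}(\delta_0)$ of the total weights. Replacing $\delta_0$ by $\delta_1$ therefore multiplies each factor of~\eqref{eq:rule} by at most $\max(r,1/r)=\kappa^{1/m}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:swap}}
\label{app:swap}

We may assume that $\eta=m/(t-1)<1$. By convexity, it suffices to compare the two laws started from a fixed admissible graph $g$ with $t$ vertices. For $x,y\in\VS(g)^m$, the graphs $g+x+y$ and $g+y+x$ are isomorphic, by exchanging the two new vertices. Moreover, by Lemma~\ref{lem:rule}(i), both
\[
p_0(x\mid g)\,p_1(y\mid g+x)\qquad\text{and}\qquad p_1(y\mid g)\,p_0(x\mid g+y)
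\]
are at least $(1-\eta)\,p_0(x\mid g)\,p_1(y\mid g)$. Summing over $(x,y)$, we see that $K_0K_1(s(g),\cdot)$ and $K_1K_0(s(g),\cdot)$ both dominate $(1-\eta)\lambda$, where $\lambda$ is the law of $s(g+X+Y)$ for independent $X\sim p_0(\cdot\mid g)$ and $Y\sim p_1(\cdot\mid g)$. Two probabilities with a common part of mass $1-\eta$ are at distance at most $\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:hide}}
\label{app:hide}

When vertex $t$ alone uses $\delta_1$, the law of the whole history $(X_2,\dots,X_n)$ has density
\[
W_t=\frac{p_1(X_t\mid G_{t-1})}{p_0(X_t\mid G_{t-1})}
\]
with respect to its law under $H_0$. Since $\EE_0^n(W_t\mid X_2,\dots,X_{t-1})=1$, the variables $W_t-1$ are martingale differences, hence orthogonal. Lemma~\ref{lem:rule}(ii) gives $\EE_0^n[(W_t-1)^2]\leq\EE_0^n[W_t^2]\leq\kappa\,\EE_0^n[W_t]=\kappa$. As $s(G_n)$ is a function of the history, the Cauchy--Schwarz inequality yields
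\[
\Big\|\frac1N\sum_{t=n-N+1}^n\nu_{n,t}-\mu_n\Big\|
\leq\frac12\,\EE_0^n\Big|\frac1N\sum_{t=n-N+1}^n(W_t-1)\Big|
\leq\frac12\sqrt{\frac\kappa N}.
\]
The proof of Theorem~\ref{thm:main} is now complete. \qed

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

By~\eqref{eq:reduction}, it suffices to show that $\varepsilon_n^2=O(1/n)$, and we may assume $n\geq2m+2$. All constants depend only on $m$, $\delta_0$ and $\delta_1$. As in \cite{DGX}, we reveal the early history and write the likelihood ratio as a sum over the possible last vertices. We depart from \cite{DGX} by expanding its square and removing two vertices in either order, in the spirit of the commutation relations between up and down operators \cite{Ful}.

For a subset $I$ of a finite partially ordered set, let $\rho(I)$ be the number of linear extensions of the order induced on $I$, divided by $|I|!$, with $\rho(\varnothing)=1$. \emph{Fishburn's inequality} (\cite{Fis}; see \cite[Theorem~3.1]{CP} for this form) states that if $I$ and $J$ are closed downwards, then
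\begin{equation}
\label{eq:fishburn}
\rho(I)\,\rho(J)\leq\rho(I\cup J)\,\rho(I\cap J).
\end{equation}

\subsection{Expression of the likelihoods}

Put $M=\lfloor n/2\rfloor$ and $N=n-M$, and condition on $G_M$. Let $U$ be a set of $N$ new vertex names. A \emph{configuration} on $A\subset U$ is a family $g=(x_v)_{v\in A}$ of lists $x_v\in(\VS(G_M)\cup A)^m$ such that adding to $G_M$ every $v\in A$, with edges towards the entries of $x_v$, creates no directed cycle. We also write $g$ for the resulting graph, which is admissible. Order $A$ by declaring $u\preceq v$ when there is a directed path, possibly empty, from $v$ to $u$, and write $\rho(g)$ for $\rho(A)$. Call $v\in A$ a \emph{leaf} if it has no incoming edge. Deleting a leaf $v$ gives a configuration $g-v$ on $A\setminus\{v\}$.

Grow $G_M$ for $|A|$ steps using $\delta_0$, naming the new vertices by the elements of $A$ in an independent uniform order. Let $P(g)$ be the probability of obtaining the configuration $g$. For $A=U$, define $Q(g)$ in the same way, except that the last vertex uses $\delta_1$. Splitting according to the name of the last vertex,
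\begin{equation}
\label{eq:Q}
Q(g)=\frac1N\sum_{v\text{ leaf of }g}P(g-v)\,p_1(x_v\mid g-v).
\end{equation}

The arrival orders that can produce $g$ are the linear extensions of $\preceq$. Under $\delta_0$, the product of the probabilities~\eqref{eq:rule} is the same for all of them. Indeed, the denominators depend only on time, and the numerators attached to a target $z$ are the numbers $d+\delta_0$, with $d$ running from the initial degree of $z$ (its degree in $G_M$, or $m$ if $z\in A$) to $\D_g(z)-1$. This common product equals $P(g)/\rho(g)$. Choosing an order that ends with a given leaf $v$, we get
\begin{equation}
\label{eq:P}
\frac{P(g)}{\rho(g)}=\frac{P(g-v)}{\rho(g-v)}\,p_0(x_v\mid g-v).
\end{equation}

The law of $G_M$ is not affected by the last step, and $G_M$ and the configuration on $U$ determine $s(G_n)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:chi}
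4\varepsilon_n^2\leq\EE_0^n\Big[\sum_{g\text{ on }U}\frac{Q(g)^2}{P(g)}\Big]-1=\EE_0^n[T_{\neq}+T_{=}]-1 .
\end{equation}
Here we have expanded the square of~\eqref{eq:Q} as a sum over ordered pairs of leaves $(u,v)$, and $T_{\neq}$ and $T_{=}$ collect the terms with $u\neq v$ and $u=v$.

\subsection{Bound on the second moment}

\emph{Distinct leaves.} Let $\eta=m/(n-2)\leq1/2$ and fix $u\neq v$ in $U$. A configuration $g$ in which both are leaves is specified by $h=g-u-v$, which has $n-1$ vertices, and by the lists $x=x_u$ and $y=x_v$ in $\VS(h)^m$. Apply~\eqref{eq:P} to the leaf $u$, once in $g$ and once in $g-v$. Then~\eqref{eq:fishburn}, with $I=U\setminus\{u\}$ and $J=U\setminus\{v\}$, and Lemma~\ref{lem:rule}(i) give
\[
\frac{P(g-u)P(g-v)}{P(g)P(h)}=\frac{\rho(g-u)\rho(g-v)}{\rho(g)\rho(h)}\cdot\frac{p_0(x\mid h)}{p_0(x\mid h+y)}\leq\frac1{1-\eta}.
\]
The pair $(u,v)$ therefore contributes to $T_{\neq}$ at most
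\[
\frac1{N^2(1-\eta)}\sum_hP(h)\sum_{x,y\in\VS(h)^m}p_1(x\mid h+y)\,p_1(y\mid h+x).
\]
Write $p_1(x\mid h+y)=(1-\eta)p_1(x\mid h)+R(x,y)$. Then $R\geq0$ by Lemma~\ref{lem:rule}(i), and $\sum_xR(x,y)\leq\eta$. Also $p_1(y\mid h+x)\leq c\,p_1(y\mid h)$ with $c=(1+m/(m+\delta_1))^m$, because adding a vertex raises each degree by at most $m$ and increases the denominators in~\eqref{eq:rule}. The inner sum is thus at most
\[
(1-\eta)\sum_{x,y}p_1(x\mid h)\,p_1(y\mid h+x)+c\sum_{x,y}R(x,y)\,p_1(y\mid h)\leq1-\eta+c\eta .
\]
Since $\sum_hP(h)=1$ and there are fewer than $N^2$ pairs, $T_{\neq}\leq1+2c\eta$.

\medskip
\emph{Equal leaves.} Let $v$ be a leaf of $g$ and let $J=J(g,v)=\{u\in U:u\preceq v\}$. Every linear extension of $J$ ends with $v$, so $\rho(J\setminus\{v\})=|J|\rho(J)$. Inequality~\eqref{eq:fishburn} with $I=U\setminus\{v\}$ then gives $\rho(g-v)\leq|J|\rho(g)$. By Lemma~\ref{lem:rule}(ii) and~\eqref{eq:P},
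\[
T_{=}\leq\frac{\kappa^2}N\sum_g\sum_{v\text{ leaf of }g}\frac{P(g-v)\,p_0(x_v\mid g-v)}N\,|J(g,v)|=\frac{\kappa^2}N\,\EE_0^n(k_n\mid G_M),
\]
where $k_t$ is the number of vertices greater than $M$ that can be reached from $t$ by a directed path, possibly empty. The equality holds because the fraction inside the sum is the probability, under $\delta_0$, of obtaining $g$ with last vertex $v$. In view of~\eqref{eq:chi}, the next lemma gives $\varepsilon_n^2=O(1/n)$ and finishes the proof.

\subsection{An auxiliary estimate}

\begin{lemma}
$\EE_0^n(k_n)=O(1)$.
\end{lemma}

\begin{proof}
The variable $k_t$ is determined by $G_t$ and vanishes for $t\leq M$. Set $Y_t=\sum_{v\leq t}\D_{G_t}(v)k_v$, so that $Y_M=0$. For $M<t\leq n$, let $Z_t$ be the sum of $k_v$ over the $m$ entries $v$ of $X_t$. Then
\[
k_t\leq1+Z_t,\qquad Y_t=Y_{t-1}+Z_t+mk_t\leq Y_{t-1}+(m+1)Z_t+m .
\]
Given $G_{t-1}$, each entry of $X_t$ equals $v$ with probability at most
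\[
\frac{\D_{G_{t-1}}(v)+m+\delta_0}{(m+\delta_0)t}\leq\frac bn\,\D_{G_{t-1}}(v)
\]
for a constant $b$, since $t>n/2$. Hence $\EE_0^n(Z_t)\leq\frac bn\EE_0^n(Y_{t-1})$ and
\[
\EE_0^n(Y_t)\leq\Big(1+\frac{(m+1)b}n\Big)\EE_0^n(Y_{t-1})+m .
\]
Iterating gives $\EE_0^n(Y_{n-1})\leq mn\,e^{(m+1)b}$, and so $\EE_0^n(k_n)\leq1+\EE_0^n(Z_n)\leq1+bm\,e^{(m+1)b}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BA99}
A.-L. Barab\'asi and R. Albert.
Emergence of scaling in random networks.
\emph{Science}, 286:509--512, 1999.

\bibitem{BBCH}
G. Bet, K. Bogerd, R. M. Castro and R. van der Hofstad.
Detecting a late changepoint in the preferential attachment model.
\emph{Bernoulli}, 32(3):1853--1879, 2026. arXiv:2310.02603.

\bibitem{CP}
S. H. Chan and I. Pak.
Multivariate correlation inequalities for $P$-partitions.
arXiv:2212.11954, 2022.

\bibitem{DGX}
H. Du, S. Gong and J. Xu.
A proof of the changepoint detection threshold conjecture in preferential attachment models.
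In \emph{Conference on Learning Theory}, PMLR 291:1559--1563, 2025. Full version: arXiv:2502.00514.

\bibitem{Fis}
P. C. Fishburn.
A correlational inequality for linear extensions of a poset.
\emph{Order}, 1:127--137, 1984.

\bibitem{Ful}
J. Fulman.
Commutation relations and Markov chains.
\emph{Probability Theory and Related Fields}, 144:99--136, 2009.

\bibitem{KNG}
I. Kaddouri, Z. Naulet and \'E. Gassiat.
On the impossibility of detecting a late change-point in the preferential attachment random graph model.
arXiv:2407.18685, 2024.

\end{thebibliography}

\end{document}
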